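# A short proof of boundary regularity for the elliptic Heston equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feehan and Pop proved that weak solutions of the elliptic Heston equation have higher-order weighted Sobolev and Hölder regularity up to the boundary where the operator degenerates. We give a short proof of a stronger statement. The boundary estimate comes from one integration by parts, applied first to the normal derivative and then to the tangential derivative. The Sobolev theorem is proved without any prior regularity or existence theory. The Hölder theorem uses, in addition, only the classical interior $L^p$ estimate for the Laplacian.

## 1. Introduction

### 1.1. The result

Let $\mathbb H=\{(x,y)\in\mathbb R^2:y>0\}$, and write $V^+=V\cap\mathbb H$ for $V\subset\mathbb R^2$. The Heston operator is

$$
Au=-\frac y2\left(u_{xx}+2\varrho\sigma u_{xy}+\sigma^2u_{yy}\right)-\Big(c_0-q-\frac y2\Big)u_x-\kappa(\theta-y)u_y+c_0u,
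$$

where $\sigma\ne0$, $|\varrho|<1$, $\kappa,\theta>0$ and $c_0,q\in\mathbb R$. Put

$$
\beta=\frac{2\kappa\theta}{\sigma^2},\qquad b_1=c_0-q-\frac{\kappa\theta\varrho}{\sigma},\qquad S=\begin{pmatrix}1&\varrho\sigma\\ \varrho\sigma&\sigma^2\end{pmatrix},\qquad d\mu=y^{\beta-1}\,dx\,dy .
$$

**Unless stated otherwise, all $L^p$ and $W^{k,p}$ norms are taken with respect to $\mu$.** Derivatives are distributional derivatives in the open half-plane. For open $\Omega\subset\mathbb H$, let $X^{k,p}(\Omega)$ be the space with norm

$$
\|u\|_{X^{k,p}(\Omega)}=\|u\|_{W^{k,p}(\Omega)}+\|yDu\|_{W^{k,p}(\Omega)} .
$$

On sets of bounded height, the norm of $X^{k+1,p}$ is equivalent to $\sum_{j\le k+1}\|D^ju\|_p+\|yD^{k+2}u\|_p$. The $C^{k,\alpha}$ norm is the sum of the Euclidean $C^\alpha$ norms of all derivatives of order at most $k$.

Let $V\subset\mathbb R^2$ be bounded and open. We call $u\in X^{0,2}(V^+)$ a *weak solution* of $Au=f$ in $V$ if

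$$
\int_{V^+}\Big[\frac y2\,SDu\cdot D\varphi+b_1u\varphi_x+\Big(\frac y2u_x+\kappa yu_y+c_0u\Big)\varphi\Big]d\mu=\int_{V^+}f\varphi\,d\mu \tag{1}
$$

for all $\varphi\in C_c^\infty(V)$. The test functions need not vanish on $y=0$. The variational solutions of Feehan and Pop [FP1] are weak solutions in this sense (see §6).

**Theorem 1.** *Let $k\ge0$ be an integer and $2\le p<\infty$. Let $U\subset V\subset\{y<H\}$ be bounded open subsets of $\mathbb R^2$ with $\operatorname{dist}(U,\partial V)\ge\delta>0$. Let $u$ be a weak solution of $Au=f$ in $V$, with $f\in W^{k,p}(V^+)$. Then $u\in X^{k+1,p}(U^+)$, $Au=f$ a.e. in $U^+$, and*

$$
\|u\|_{X^{k+1,p}(U^+)}\le C\left(\|f\|_{W^{k,p}(V^+)}+\|u\|_{L^2(V^+)}\right). \tag{2}
$$

*If $p>n:=\max\{2,1+\beta\}$, then $u$ and $yDu$ belong to $C^{k,1-n/p}(\overline{U^+})$, with the same bound.*

*The constant depends only on $A,k,p,\delta,H$ and, when $p>2$, on an upper bound for $\mu(V^+)$.*

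The space in (2) is optimal, since $A$ maps $X^{k+1,p}(U^+)$ boundedly into $W^{k,p}(U^+)$.

### 1.2. Previous results

The main theorems of [FP1] concern a variational solution on a half-disc $B_{R_0}^+$ centred on $y=0$. They are proved under the standing assumption $b_1=0$.

- **Sobolev regularity** (Theorem 1.3). If $f\in W^{k,2}$, then $u\in\mathscr H^{k+2}(B_R^+)$ for all $R<R_0$, with an estimate. The space $\mathscr H^{k+2}$ contains $X^{k+1,2}$; its norm puts extra powers of $y$ on the higher normal derivatives.
- **Hölder regularity** (Theorem 1.7). If $f\in W^{2k,p}$ and $p>\max\{4,2+k+\beta\}$, then $u\in C_s^{k,\alpha}(\overline{B_{R_1}^+})$ for some $\alpha>0$ and some $R_1<R_0$, with an estimate. The space $C_s^{k,\alpha}$ contains $C^{k,\alpha}$.
- **Smoothness** (Corollary 1.8). If $f$ is smooth up to $y=0$, so is $u$.

Theorem 1 contains all three, as well as their versions on general domains. It removes the extra powers of $y$ and the assumption on $b_1$. Its Hölder estimate needs $k$ derivatives of $f$ instead of $2k$, holds for a range of $p$ independent of $k$, and has an explicit exponent.

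The proof in [FP1] starts from an $L^2$ gradient estimate based on an idea of Koch [Ko]. That estimate is imported from [DF], and its justification uses the existence of smooth solutions from the Schauder theory of [FP2]. Difference quotients follow, and then a double induction in which each normal derivative changes both the operator and the weight. The Hölder theorem needs a further induction, built on the Moser iteration and John–Nirenberg argument of [FP3].

Several other approaches to operators of this type are known.

- Daskalopoulos–Hamilton [DH] and Feehan–Pop [FP2] develop Schauder theory in a singular metric.
- Koch [Ko] and Kienzler [Ki] obtain weighted $L^p$ estimates from Gaussian kernel bounds and singular integrals on spaces of homogeneous type.
- Metafune–Negro–Spina [MNS] and Negro [N] prove weighted $L^p$ estimates for a class containing the model operator of §2. They use heat kernel bounds, $\mathcal R$-boundedness and operator-valued multipliers. Dong–Phan [DP] prove related estimates with rough coefficients.
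- Sire–Terracini–Vita [STV] and Terracini–Tortone–Vita [TTV] prove Schauder estimates for weighted divergence-form equations by regularization, blow-up and Liouville theorems.
- Chau–Weinkove [CW] construct smooth solutions of parabolic problems by the high-order regularization of Kohn and Nirenberg. They assume a Fichera condition, which here would mean $\beta\ge1$.

These theories are more general than Theorem 1 in various directions. In particular, the model estimate in Lemma 3 below is known.

### 1.3. What is new

Our contribution is the proof. Its main point is Lemma 3. The normal derivative $u_y$ satisfies a closed equation that is coercive in $L^p(\mu)$ for every $\beta>0$. Once $u_y$ is controlled, the identity $(u_x)_y=(u_y)_x$ makes the equation for $u_x$ coercive too. A one-dimensional integral formula then both justifies this estimate for weak solutions and yields all higher derivatives.

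One model operator and one measure serve for every $k$ and $p$, so the Sobolev and Hölder theorems come from the same argument. We use no existence theorem, kernel bound for the degenerate operator, Schauder theory, Harnack inequality or blow-up argument.

The individual tools are standard. Testing with $|\phi|^{p-2}\phi$ times a power of $y$, as in Lemma 2, is familiar from Krylov's work [Kr]; see Dong–Ryu [DR] for a general theory of such equations. Integrating the equation in the normal variable, as in Lemma 4, is also a known device; compare [KKV, §7], [DP] and [TTV].

The only regularity result we quote is the following, and it is not needed when $p=2$.

**Interior estimate.** *Let $P$ be a second-order elliptic operator with constant real coefficients and no lower-order terms. Let $B'\Subset B$ be discs and $1<p<\infty$. In unweighted spaces, if $\phi\in W^{1,p}(B)$ and $P\phi=G_0+\operatorname{div}G$ with $G_0,G\in L^p(B)$, then*

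$$
\|D\phi\|_{L^p(B')}\le C\left(\|\phi\|_{L^p(B)}+\|G_0\|_{L^p(B)}+\|G\|_{L^p(B)}\right). \tag{3}
$$

This is a form of the Calderón–Zygmund inequality [GT, Theorem 9.9]. A linear change of variables turns $P$ into $\Delta$, and after subtracting Newtonian potentials one is left with a harmonic function.

## 2. Reduction to a model operator

When no domain is indicated, function spaces and integrals are over $\mathbb H$. By the product rule,

$$
\|u\|_{X^{k+1,p}}\simeq\|u\|_{X^{k,p}}+\|Du\|_{X^{k,p}} . \tag{4}
$$

**Integration by parts.** Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $y\,\partial_y[\chi(y/\varepsilon)]$ is bounded uniformly in $\varepsilon$ and vanishes for $y>2\varepsilon$. Multiplying by $\chi(y/\varepsilon)$ and mollifying therefore shows that, for $1\le p<\infty$, every element of $X^{0,p}$ with bounded support is a limit in $X^{0,p}$ of functions in $C_c^\infty(\mathbb H)$. In particular,

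$$
\int y\operatorname{div}G\,d\mu=-\beta\int G_2\,d\mu \tag{5}
$$

for every vector field $G=(G_1,G_2)\in X^{0,1}$ with bounded support.

**The model operator.** Set

$$
b=-\frac{b_1}{\kappa\theta},\qquad a=b^2+\frac{1-\varrho^2}{\sigma^2},\qquad M=\begin{pmatrix}a&2b\\0&1\end{pmatrix},
$$

$$
Pu=\operatorname{div}(MDu)=au_{xx}+2bu_{xy}+u_{yy},\qquad Lu=yPu+\beta u_y .
$$

Since $a>b^2$, we have $M\xi\cdot\xi\ge\nu|\xi|^2$ for some $\nu>0$. Note that the second component of $MDu$ is $u_y$. We say that $Lu=g$ *weakly in $V$* if

$$
\int y\,MDu\cdot D\varphi\,d\mu=-\int g\varphi\,d\mu\qquad\text{for all }\varphi\in C_c^\infty(V). \tag{6}
$$

To put (1) in this form, apply (5) to $G=u\,(\varphi_y,-\varphi_x)$. This gives

$$
\beta\int u\varphi_x\,d\mu=\int y(u_x\varphi_y-u_y\varphi_x)\,d\mu .
$$

After multiplication by $2/\sigma^2$, the first two terms of (1) thus become the integral against $y\,d\mu$ of

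$$
\frac{1-\varrho^2}{\sigma^2}u_x\varphi_x+\Big(u_y+\frac\varrho\sigma u_x\Big)\Big(\varphi_y+\frac\varrho\sigma\varphi_x\Big)-b\,(u_x\varphi_y-u_y\varphi_x).
$$

Put $\tilde u(x,y)=u(x+\tau y,y)$ with $\tau=\varrho/\sigma-b$, and define $\tilde\varphi$ in the same way. Then $u_y+(\varrho/\sigma)u_x$ becomes $\tilde u_y+b\tilde u_x$, and the expression above becomes $MD\tilde u\cdot D\tilde\varphi$.

The shear preserves $y$ and $\mu$. It changes distances and norms only by bounded factors. After multiplying $f$ by $-2/\sigma^2$, it therefore suffices to prove Theorem 1 for the equation

$$
Lu=f+y\,\ell\cdot Du+cu\quad\text{weakly in }V, \tag{7}
$$

where $\ell\in\mathbb R^2$ and $c\in\mathbb R$ are constants.

## 3. The model equation

In this section $2\le p<\infty$, and all functions on $\mathbb H$ have bounded support. The support may reach $y=0$, and the constants do not depend on it.

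**Lemma 2.** *Suppose that $\lambda_0,\lambda_1\in\mathbb R$ satisfy*

$$
\omega:=\lambda_0+\frac\beta p(\lambda_1-\beta-1)>0 .
$$

*Let $\phi\in X^{0,p}$, $F_0\in L^p$ and $F=(F_1,F_2)\in L^p$ satisfy*

$$
y^2P\phi+\lambda_1y\phi_y-\lambda_0\phi=F_0+y\operatorname{div}F\quad\text{in }\mathcal D'(\mathbb H). \tag{8}
$$

*Then $\|\phi\|_{X^{0,p}}\le C(\|F_0\|_p+\|F\|_p)$.*

*Proof.* Testing (8) with $-y^{\beta-1}\psi$, where $\psi\in C_c^\infty(\mathbb H)$, gives

$$
\int\big[y^2MD\phi\cdot D\psi+(\beta+1-\lambda_1)y\phi_y\psi+\lambda_0\phi\psi\big]d\mu=\int\big[yF\cdot D\psi+(\beta F_2-F_0)\psi\big]d\mu .
$$

Both sides are continuous in $\psi\in X^{0,p'}$, where $p'=p/(p-1)$. By Hölder's inequality $|\phi|^{p-2}\phi\in X^{0,p'}$, so by density we may take $\psi=|\phi|^{p-2}\phi$. Formula (5) with $G=(0,|\phi|^p)$ gives

$$
\int y\phi_y\psi\,d\mu=-\frac\beta p\int|\phi|^p\,d\mu .
$$

The left side of the tested equation is therefore

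$$
(p-1)\int|\phi|^{p-2}y^2MD\phi\cdot D\phi\,d\mu+\omega\int|\phi|^p\,d\mu .
$$

This is at least $\min\{\nu,\omega\}\,I$, where

$$
I=\int|\phi|^{p-2}\left(\phi^2+y^2|D\phi|^2\right)d\mu<\infty .
$$

Put $N=|F_0|+|F|$. By Cauchy–Schwarz, the right side is at most $CI^{1/2}\left(\int|\phi|^{p-2}N^2d\mu\right)^{1/2}$. Hence

$$
\|\phi\|_p^p\le I\le C\|\phi\|_p^{p-2}\|N\|_p^2 .
$$

For $p=2$ this proves the lemma.

For $p>2$ it gives $\|\phi\|_p\le C\|N\|_p$, and the rest is an interior estimate. With $K=F-(0,\lambda_1\phi)$, equation (8) reads

$$
P\phi=\operatorname{div}(K/y)+(F_0+\lambda_0\phi+K_2)/y^2 .
$$

So for $z_0=(x_0,y_0)=(0,1)$, estimate (3) gives

$$
\int_{B_{y_0/4}(z_0)}|yD\phi|^p\,d\mu\le C\int_{B_{y_0/2}(z_0)}\left(|\phi|^p+N^p\right)d\mu .
$$

The form of (8) is invariant under dilations and horizontal translations, so this holds for every $z_0\in\mathbb H$ with the same $C$. Take a Whitney cover of $\mathbb H$ by the smaller discs, with the larger discs of bounded overlap. Summing gives $\|yD\phi\|_p\le C\|N\|_p$. ∎

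**Lemma 3.** *If $u\in X^{1,p}$ and $g=Lu$, then $\|Du\|_{X^{0,p}}\le C\|g\|_p$.*

*Proof.* The functions $v=u_x$ and $w=u_y$ belong to $X^{0,p}$, and

$$
yPu=g-\beta w. \tag{9}
$$

Applying $y\partial_y-1$ to (9) gives

$$
y^2Pw+\beta yw_y-\beta w=yg_y-g .
$$

Lemma 2 applies with $\omega=\beta(1-1/p)>0$. Thus $\|w\|_{X^{0,p}}\le C\|g\|_p$.

Next apply $y\partial_x$ to (9), and add the identity $(\beta+2)yv_y=(\beta+2)yw_x$. This gives

$$
y^2Pv+(\beta+2)yv_y=y\,(g+2w)_x .
$$

Lemma 2 applies with $\omega=\beta/p>0$. Thus $\|v\|_{X^{0,p}}\le C\|g+2w\|_p\le C\|g\|_p$. ∎

The next lemma shows that tangential regularity implies normal regularity. This is where it matters that test functions need not vanish on $y=0$.

**Lemma 4.** *Let $u,u_x\in X^{k,p}$ and $g\in W^{k,p}$, with $Lu=g$ weakly in $\mathbb R^2$. Then $u\in X^{k+1,p}$, and*

$$
\|u_y\|_{X^{k,p}}\le C\left(\|g\|_{W^{k,p}}+\|u_x\|_{X^{k,p}}\right).
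$$

*Proof.* The function $h=g-y(au_{xx}+2bu_{xy})$ is bounded in $W^{k,p}$ by the right side. Extend the integrable functions $y^\beta u_y$ and $y^{\beta-1}h$ by zero to $y\le0$. After integration by parts in $x$, (6) says that

$$
\partial_y(y^\beta u_y)=y^{\beta-1}h\quad\text{in }\mathcal D'(\mathbb R^2).
$$

A distribution that is independent of $y$ and vanishes for $y<0$ is zero. Hence $y^\beta u_y=\int_0^y\eta^{\beta-1}h(x,\eta)\,d\eta$, that is,

$$
u_y(x,y)=\int_0^1t^{\beta-1}h(x,ty)\,dt .
$$

For $0<t\le1$, the map $h\mapsto h(x,ty)$ has norm at most $t^{-\beta/p}$ on $W^{k,p}$. Minkowski's inequality gives

$$
\|u_y\|_{W^{k,p}}\le\frac{p}{\beta(p-1)}\,\|h\|_{W^{k,p}} .
$$

It remains to bound $yDu_y$ in $W^{k,p}$. Its first component $yu_{xy}$ is controlled by $\|u_x\|_{X^{k,p}}$. Its second component is $yu_{yy}=h-\beta u_y$. Finally, $u\in X^{k+1,p}$ by (4). ∎

**Proposition 5.** *Let $u\in X^{k,p}$ and $g\in W^{k,p}$, with $Lu=g$ weakly in $\mathbb R^2$. Then $u\in X^{k+1,p}$, and*

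$$
\|Du\|_{X^{k,p}}\le C\|g\|_{W^{k,p}} . \tag{10}
$$

*Proof.* We first prove (10) assuming $u\in X^{k+1,p}$, by induction on $k$. The case $k=0$ is Lemma 3. If $k\ge1$, then $Lu_x=g_x$ weakly. By (4) and the induction hypothesis for $u$ and $u_x$,

$$
\|u_x\|_{X^{k,p}}\le C\left(\|u_x\|_{X^{k-1,p}}+\|Du_x\|_{X^{k-1,p}}\right)\le C\|g\|_{W^{k,p}} .
$$

Lemma 4 gives the same bound for $u_y$.

In the general case, let $u^\varepsilon$ and $g^\varepsilon$ be mollifications in the variable $x$ only. Since neither $L$ nor $\mu$ depends on $x$, we have $u^\varepsilon,u^\varepsilon_x\in X^{k,p}$ and $Lu^\varepsilon=g^\varepsilon$ weakly. Moreover $u^\varepsilon\to u$ in $X^{k,p}$ and $g^\varepsilon\to g$ in $W^{k,p}$.

By Lemma 4, $u^\varepsilon\in X^{k+1,p}$. So (10) applies to $u^\varepsilon$ and to $u^\varepsilon-u^{\varepsilon'}$. Thus $u^\varepsilon$ is Cauchy in $X^{k+1,p}$, and the result follows in the limit. ∎

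## 4. Localization, and Theorem 1 for $p=2$

Let $u\in X^{0,2}(V^+)$ satisfy (7). Choose $\zeta\in C_c^\infty(V)$ with $\zeta=1$ on $U$ and $|D^j\zeta|\le C_j\delta^{-j}$. Test (7) with $\zeta\varphi$, and apply (5) to $G=u\varphi MD\zeta$. This gives the usual product rule:

$$
L(\zeta u)=\zeta f+y\,m\cdot Du+m_0u\quad\text{weakly in }\mathbb R^2. \tag{11}
$$

Here $m=\zeta\ell+(M+M^T)D\zeta$ and $m_0=c\zeta+L\zeta$ belong to $C_c^\infty(V)$.

**Gaining one derivative.** Let $j\ge0$ and $2\le r<\infty$, and suppose that $u\in X^{j,r}(V^+)$ and $f\in W^{j,r}(V^+)$. By the definition of $X^{j,r}$, the right side of (11) lies in $W^{j,r}$. Proposition 5 and (4) give $\zeta u\in X^{j+1,r}$, with

$$
\|\zeta u\|_{X^{j+1,r}}\le C\left(\|f\|_{W^{j,r}(V^+)}+\|u\|_{X^{j,r}(V^+)}\right). \tag{12}
$$

**The starting estimate.** Multiply (11) by $y$ and subtract $\beta\zeta u$. Then $\phi=\zeta u$ satisfies (8) with $\lambda_0=\lambda_1=\beta$ and

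$$
F=yu\,m,\qquad F_0=y\zeta f+\big(ym_0-y\operatorname{div}(ym)-\beta\zeta\big)u .
$$

Lemma 2 with $p=2$ gives

$$
\|\zeta u\|_{X^{0,2}}\le C\left(\|f\|_{L^2(V^+)}+\|u\|_{L^2(V^+)}\right). \tag{13}
$$

**Iteration.** Insert finitely many nested open sets between $V$ and $U$, with consecutive boundaries separated by a fixed fraction of $\delta$. Each use of (12) or (13) passes from one set to the next smaller one. Apply (13), and then (12) with $r=2$ and $j=0,\dots,k$. This proves (2) for $p=2$. Integration by parts in (1), away from $y=0$, then gives $Au=f$ a.e. ∎

This completes the proof of the Sobolev theorem, and (3) has not been used for it.

## 5. Theorem 1 for $p>2$

We need the standard weighted Sobolev and Morrey embeddings. We include a proof covering all $\beta>0$. Recall that $n=\max\{2,1+\beta\}$.

**Lemma 6.** *Let $2\le p<\infty$, and let $\phi\in W^{1,p}$ vanish for $y>H$.*

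1. *If $p\le r\le\infty$ and $1/p-1/r<1/n$, then $\|\phi\|_r\le C\|\phi\|_{W^{1,p}}$.*
2. *If $p>n$, then $\|\phi\|_{C^{1-n/p}(\overline{\mathbb H})}\le C\|\phi\|_{W^{1,p}}$.*

*Proof.* Let $Q=(0,1)\times(1,2)$. For $0<t\le1$ and $\psi\in L^p$ vanishing for $y>H$, put

$$
T_t\psi(z)=\int_Q\psi(z+t\xi)\,d\xi .
$$

Only values of $\psi$ at heights $t\le y\le H$ occur, and there $y^{\beta-1}\ge C^{-1}t^{n-2}$. By Jensen's inequality,

$$
\|T_t\psi\|_\infty\le Ct^{-n/p}\|\psi\|_p .
$$

Jensen's inequality and Fubini's theorem also give $\|T_t\psi\|_p\le C\|\psi\|_p$, because

$$
\frac1t\int_{(y-2t)_+}^{(y-t)_+}\eta^{\beta-1}\,d\eta\le Cy^{\beta-1}.
$$

Indeed, the left side vanishes for $y\le t$, and it is at most $Ct^{\beta-1}$ for $t<y\le4t$. For $y>4t$ we have $y/2<\eta<y$.

Combining the two bounds, we obtain

$$
\|T_t\psi\|_r\le Ct^{-\vartheta}\|\psi\|_p,\qquad \vartheta=n(1/p-1/r)<1 .
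$$

Now $|\partial_tT_t\phi|\le3\,T_t|D\phi|$, and $T_t\phi\to\phi$ a.e. as $t\to0$. Integrating in $t$ gives

$$
\|\phi-T_t\phi\|_r\le Ct^{1-\vartheta}\|D\phi\|_p . \tag{14}
$$

Taking $t=1$ proves the first assertion.

If $p>n$, take $r=\infty$. The function $T_t\phi$ is Lipschitz with constant $\|T_tD\phi\|_\infty\le Ct^{-n/p}\|D\phi\|_p$. So by (14), $\phi$ has a continuous representative. For $t=|z-z'|\le1$,

$$
|\phi(z)-\phi(z')|\le2\|\phi-T_t\phi\|_\infty+t\,\|T_tD\phi\|_\infty\le Ct^{1-n/p}\|D\phi\|_p .
$$

Together with the bound for $\|\phi\|_\infty$, this proves the second assertion. ∎

*End of the proof of Theorem 1.* Choose exponents $2=p_0<p_1<\dots<p_J=p$ with $1/p_i-1/p_{i+1}<1/n$. By Hölder's inequality, $\|f\|_{L^{p_i}(V^+)}\le C\|f\|_{L^p(V^+)}$.

Suppose that $u\in X^{0,p_i}$ on one of the nested sets. By (12) with $j=0$, both $\zeta u$ and $yD(\zeta u)$ belong to $W^{1,p_i}$. By Lemma 6 they belong to $L^{p_{i+1}}$. So $u\in X^{0,p_{i+1}}$ on the next set, with the corresponding estimate.

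Starting from (13), we reach $X^{0,p}$ in $J$ steps. Then (12) with $r=p$ and $j=0,\dots,k$ proves (2).

The last step bounds $\zeta u$ and $yD(\zeta u)$ in $W^{k+1,p}$. If $p>n$, the Hölder estimate follows by applying Lemma 6 to their derivatives of order at most $k$. ∎

## 6. Recovering the statements of Feehan and Pop

It remains to translate notation. Theorem numbers of the form 1.x refer to [FP1].

**Variational solutions.** In [FP1] one has $b_1=0$, and the weight is

$$
\mathfrak w=y^{\beta-1}E,\qquad E=\exp\left(-\gamma\sqrt{1+x^2}-2\kappa y/\sigma^2\right),
$$

where $0<\gamma<\gamma_0(A)$. A variational solution on a domain $\mathcal O\subset\mathbb H$ has $\int_{\mathcal O}\left(y|Du|^2+(1+y)u^2\right)\mathfrak w\,dx\,dy<\infty$. It satisfies

$$
\int_{\mathcal O}\Big[\frac y2SDu\cdot Dv-\frac{\gamma xy\,(u_x+\varrho\sigma u_y)}{2\sqrt{1+x^2}}\,v-\Big(\frac{\kappa\varrho}\sigma-\frac12\Big)yu_xv+(c_0u-f)v\Big]\mathfrak w\,dx\,dy=0
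$$

for smooth $v$ whose support is compact in the union of $\mathcal O$ and its degenerate boundary.

If $V$ is a disc with $V^+\subset\mathcal O$, then $u\in X^{0,2}(V^+)$. Substituting $v=\varphi/E$ gives exactly (1).

**Sobolev regularity (Theorems 1.3 and 1.4).** The norm of $\mathscr H^{k+2}(\Omega,\mathfrak w)$ is given in [FP1, Definition 4.3]. It consists of the $L^2(\mathfrak w)$ norms of the components of $D^ju$, for $j\le k+1$, and of $yD^{k+2}u$, multiplied by nonnegative powers of $y$ and $1+y$. On a set of bounded height, therefore,

$$
\|u\|^2_{\mathscr H^{k+2}(\Omega,\mathfrak w)}\le C\,\big(\sup\nolimits_\Omega E\big)\,\|u\|^2_{X^{k+1,2}(\Omega)} .
$$

Since $\log E$ is Lipschitz, $\sup E\le C\inf E$ on every disc of radius $R_0$, with $C$ independent of the centre. For concentric discs with $R<R_0$ and $B_{R_0}^+\subset\mathcal O$, estimate (2) thus gives

$$
\|u\|_{\mathscr H^{k+2}(B_R^+,\mathfrak w)}\le C\left(\|f\|_{W^{k,2}(B_{R_0}^+,\mathfrak w)}+\|u\|_{L^2(B_{R_0}^+,\mathfrak w)}\right). \tag{15}
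$$

The constant depends only on $A,k,R,R_0$ and a bound for the height of the centre. For discs centred on $y=0$, this is Theorem 1.3.

Theorem 1.4 concerns subdomains $\mathcal O'\subset\mathcal O''$ of height at most $\Upsilon$ whose boundaries in $\mathbb H$ are at distance at least $d_1$. A segment from $\mathcal O'$ to $\mathbb H\setminus\mathcal O''$ meets both boundaries. Hence $B_{d_1}(z)^+\subset\mathcal O''$ for every $z\in\mathcal O'$.

Choose a maximal $d_1/2$-separated set of points $z_i\in\mathcal O'$. The discs $B_{d_1/2}(z_i)$ cover $\mathcal O'$, and the discs $B_{d_1}(z_i)$ have bounded overlap. Summing the squares of (15) gives the same estimate for the pair $\mathcal O'\subset\mathcal O''$. This is Theorem 1.4.

**Hölder regularity (Theorems 1.7 and 1.9, Corollary 1.10).** The norm of $C_s^{k,\alpha}$ is that of $C^{k,\alpha}$ with $|z-z'|$ replaced by

$$
s(z,z')=\frac{|z-z'|}{\sqrt{y+y'+|z-z'|}} .
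$$

At heights at most $H$ we have $\min\{1,|z-z'|\}\le\sqrt{2H+1}\,s(z,z')$. So the $C^{k,\alpha}$ norm controls the $C_s^{k,\alpha}$ norm. For $p>n$, $\alpha=1-n/p$ and every $R<R_0$, Theorem 1 gives

$$
\|u\|_{C_s^{k,\alpha}(\overline{B_R^+})}\le C\left(\|f\|_{W^{k,p}(B_{R_0}^+)}+\|u\|_{L^2(B_{R_0}^+)}\right).
$$

This contains Theorem 1.7, since $k\le2k$ and $n<\max\{4,2+k+\beta\}$.

Apply the same estimate to $B_{d_1/2}(z)\subset B_{d_1}(z)$ and take the supremum over $z\in\mathcal O'$. Pairs of points at distance at least $d_1/2$ are handled by the supremum norms. This gives Corollary 1.10. It also gives Theorem 1.9, where $\mathcal O''$ lies in a fixed rectangle on which $E\simeq1$.

**Smoothness (Corollary 1.8).** If $f$ is smooth up to the degenerate boundary, Theorem 1 applies for every $k$. Hence $u$ is smooth up to that boundary.

**The existence statements.** Theorems 1.6 and 1.11 and Corollaries 1.16 and 1.17 combine the regularity above with results that [FP1] quotes from other works. These concern existence, uniqueness, and continuity at the remaining boundary, and we do not reprove them.

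The a priori estimates in those statements all follow from Theorem 1. The only one not yet covered is for the norm

$$
\|u\|_{C_s^{k,2+\alpha}}=\|u\|_{C_s^{k+1,\alpha}}+\|yD^2u\|_{C_s^{k,\alpha}} .
$$

Use the Hölder bounds for $u$ and $yDu$ on the same discs, with $k+1$ in place of $k$ and $p$ large. For every $\alpha\in(0,1)$ this gives

$$
\|u\|_{C_s^{k,2+\alpha}(\overline{\mathcal O'})}\le C\left(\|f\|_{C^{k+1}(\overline{\mathcal O''})}+\|u\|_{L^\infty(\mathcal O'')}\right).
$$

The estimate in [FP1] has the larger norm $\|f\|_{C_s^{2k+6,\alpha}}$ on the right.

**Dependence on the coefficients.** The constant in (2) depends on $A$ only through upper bounds for the absolute values of its parameters, and lower bounds for the ellipticity of $S$ and for $\kappa\theta$. Dependence on the last bound is unavoidable, in [FP1] as well as here. To see this, take $\varrho=c_0=q=0$, $\sigma=\kappa=1$ and $u=y$, so that $f=y-\theta$. As $\theta\to0$, the norms $\|u\|_2$ and $\|f\|_2$ on a half-disc stay bounded, while $\|Du\|_2^2\simeq1/\theta$.
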